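\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\coRT}{\mathsf{coRT}^2_2}
\newcommand{\SRT}{\mathsf{SRT}^2_2}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\CAC}{\mathsf{CAC}}
\newcommand{\ADS}{\mathsf{ADS}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\BW}{\mathsf{BW}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\uh}{{\upharpoonright}}
\DeclareMathOperator{\Dim}{Dim}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
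\newtheorem*{statement}{Statement}

\title{Turing ideals know their Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Ramsey-type theorem has an infinite form, studied in reverse mathematics, and a finite form, measured by Ramsey numbers. We prove that for colorings of pairs, under natural closure assumptions, an implication between infinite forms over $\omega$-models forces an inequality between Ramsey numbers, up to iteration. We deduce that forbidding any finite pattern makes Ramsey's theorem for pairs strictly weaker, and that the Erd\H{o}s--Hajnal conjecture is equivalent to a family of non-implications over $\omega$-models. We also show that Ramsey's theorem for pairs yields sets which compress all strings as well as the halting set does, up to an iterated logarithm, and that this error is optimal.
\end{abstract}

\maketitle

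\section{Introduction}

Ramsey's theorem can be read as a problem whose instances are colorings and whose solutions are infinite homogeneous sets. Monin and Patey~\cite{MP19} studied the one-dimensional case, the infinite pigeonhole principle, and proved that no instance forces its solutions to be high. Like most basis theorems in the area, this result is qualitative: it names something that solutions need not compute. In this paper we measure how much information solutions must carry. For the pigeonhole principle, and for a large class of theorems about pairs, the answer is governed by finite Ramsey numbers.

\subsection{Reverse mathematics and Ramsey numbers}

An \emph{$\omega$-model} of a problem is a Turing ideal which contains a solution to each instance it contains. Throughout, \emph{$\Psf$ implies $\Qsf$} means that every $\omega$-model of $\Psf$ is a model of $\Qsf$. Our non-implications therefore hold over $\mathsf{RCA}_0$ as well.

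Ramsey's theorem for pairs ($\RT$) implies neither arithmetical comprehension~\cite{SS} nor weak K\"onig's lemma ($\WKL$)~\cite{Liu}. It is strictly stronger than its stable restriction $\SRT$~\cite{MP21}, the chain--antichain principle $\CAC$~\cite{HS}, and the Erd\H{o}s--Moser theorem $\EM$~\cite{LST}. These separations use different computability-theoretic invariants. Finite combinatorics offers a simpler way to compare such theorems: the Ramsey numbers of graphs are exponential, while those of partial orders are quadratic.

This difference is known to matter over the weak base theory $\mathsf{RCA}_0^*$, where it affects the closure properties of cuts in nonstandard models and the size of proofs~\cite{KWY,FKK,Kow}. An $\omega$-model has no proper cuts and contains every computable function, so it might seem unable to detect growth rates.

\begin{question}
Does the strength of an infinite Ramsey theorem over $\omega$-models depend on the growth of its Ramsey numbers?
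\end{question}

We answer positively, in the following framework. A \emph{pattern} of size $n\geq 1$ is a function $c:[n]^2\to k$. A coloring induces a pattern on each nonempty finite set, numbered in increasing order. A class of patterns is \emph{hereditary} if it is closed under induced subpatterns. To \emph{substitute} $c_0,\dots,c_{n-1}$ into $c$, replace each vertex $j$ by an interval carrying $c_j$, and give the color $c(j,l)$ to all pairs between the $j$th and $l$th intervals.

\begin{definition}
A \emph{Ramsey-type problem} $\Psf$ is given by decidable hereditary classes $\Kc,\Sc_0,\dots,\Sc_{t-1}$ of $k$-colored patterns, each containing the one-point pattern, with $\Kc$ infinite. An instance is a coloring $f:[\omega]^2\to k$ all of whose patterns are in $\Kc$. An \emph{$i$-set} is a nonempty finite set whose pattern is in $\Sc_i$, and a \emph{finite solution} is an $i$-set for some $i$. A \emph{solution} is an infinite set all of whose nonempty finite subsets are $i$-sets for the same $i$. The \emph{growth function} of $\Psf$ is
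\[
r_\Psf(n)=\text{the largest size of a pattern in $\Kc$ with no finite solution of size $n+1$}.
\]
We require it to be finite for all $n\geq 1$. The problem is
\begin{itemize}
\item[(a)] \emph{tame} if each $\Sc_i$ is closed under substitution;
\item[(b)] \emph{self-similar} if $\Kc$ is closed under substitution;
\item[(c)] \emph{unordered} if there is an involution $*$ of the colors such that, with the convention $c(y,x)=c(x,y)^*$, all the classes are invariant under renumbering the vertices;
\item[(d)] \emph{regular} if it has all three properties.
\end{itemize}
\end{definition}

The problems $\RT$ (cliques or independent sets in graphs), $\EM$ (transitive subtournaments) and $\CAC$ are regular. The ascending--descending sequence principle $\ADS$ is tame and self-similar. A coloring is \emph{stable} if $\lim_y f(x,y)$ exists for each $x$. We write $\COH$ for the cohesiveness principle and $r^{(j)}$ for the $j$th iterate of $r$. Our main theorem is the following.

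\begin{theorem}\label{thm:main}
Let $r$ be computable and nondecreasing, with $r(n)\geq 2n$. Let $\Tc$ be a set of tame problems, each of whose growth functions is eventually bounded by an iterate of $r$. If $\WKL+\COH+\Tc$ implies a self-similar problem $\Qsf$, or even its restriction to stable colorings, then $r_\Qsf$ is bounded by an iterate of $r$.
\end{theorem}

For instance, $\CAC$ does not imply $\SRT$ because an exponential is not bounded by a polynomial. Likewise $\COH$ does not imply $\ADS$ because $n^2$ is not linear. Both separations are due to Hirschfeldt and Shore~\cite{HS}. The inequality is not sufficient for an implication, since $\EM$ does not imply $\ADS$~\cite{LST}. Theorem~\ref{thm:bw} below gives a family of statements for which growth does decide implication.

\subsection{Forbidden patterns}

Ramsey's theorem can be weakened by forbidding a $2$-colored pattern $p$, of size at least $2$, either in the solutions or in the instances~\cite{MiP,LP}.

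\begin{statement}
$\RT(p)$: ``Every $2$-coloring of pairs has an infinite set avoiding $p$''.
\end{statement}

\begin{statement}
$\coRT(p)$: ``Every $2$-coloring of pairs avoiding $p$ has an infinite homogeneous set''.
\end{statement}

Le Hou\'erou and Patey~\cite{LP} proved that, for a non-constant pattern $p$, the statement $\RT(p)$ implies $\RT$ exactly when $p$ is a separable permutation. We settle the dual classification: $\coRT(p)$ never implies $\RT$.

\begin{theorem}\label{thm:patterns}
For every non-constant pattern $q$, there is an $\omega$-model of $\WKL+\COH+\CAC$ which satisfies $\coRT(p)$ for every $p$, and in which $\RT(q)$ fails for a computable stable coloring. In particular, all these statements together imply neither $\SRT$ nor $\EM$.
\end{theorem}

Thus no proper hereditary class of colorings carries the full strength of $\RT$.

\subsection{Thin subsequences and the Erd\H{o}s--Hajnal conjecture}

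Let $(X_y)_{y\in\omega}$ be a sequence in $2^\omega$. The \emph{width} of a set $G\subseteq\omega$ is the function
\[
w_G(n)=|\{X_y\uh n: y\in G\}|.
\]
It counts the balls of diameter $2^{-n}$ needed to cover the subsequence indexed by $G$. An \emph{order} is a computable, nondecreasing, unbounded function with positive values. For an order $h$, consider the following statements.

\begin{statement}
$\BW_h$: ``For every sequence in $2^\omega$, some infinite $G$ has $w_G(n)\leq h(n)$ for almost all $n$''.
\end{statement}

\begin{statement}
$\BW_{\dim}$: ``Every sequence in $2^\omega$ has a subsequence of box dimension zero, that is, some infinite $G$ has $\log w_G(n)=o(n)$''.
\end{statement}

Both follow from the Bolzano--Weierstrass theorem, by passing to a rapidly converging subsequence. See Kreuzer~\cite{Kre} for the relation between that theorem and $\COH$.

\begin{theorem}\label{thm:bw}
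Let $\Psf$ be regular, with $r_\Psf(n)>n$ for some $n$, and let $h$ be an order. The following are equivalent.
\begin{itemize}
\item[(a)] $\Psf$ implies $\BW_h$.
\item[(b)] $\WKL+\COH+\Psf$ implies $\BW_h$.
\item[(c)] For some $j$, we have $r_\Psf^{(j)}(h(n))\geq 2^n$ for almost all $n$.
\end{itemize}
In particular, $\CAC$ implies $\BW_h$ iff $h(n)\geq 2^{\delta n}$ eventually for some $\delta>0$. Each of $\RT$ and $\EM$ implies $\BW_h$ iff $h(n)\geq\log^{(j)}n$ eventually for some $j$.
\end{theorem}

A single application of $\Psf$ determines a sharper invariant. Define
\[
\varepsilon_\Psf=\inf_{n\geq 2}\frac{\log n}{\log r_\Psf(n)},
\qquad
\Dim^Z(\Omega)=\limsup_n\frac{K^Z(\Omega\uh n)}{n}.
\]
The second quantity is the effective packing dimension of Chaitin's $\Omega$ relative to $Z$.

\begin{theorem}\label{thm:dim}
Let $\Psf$ be regular.
\begin{itemize}
\item[(a)] Every $Z$-computable instance has a solution $G$ with $\Dim^{Z\oplus G}(\Omega)\geq\varepsilon_\Psf\Dim^Z(\Omega)$.
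\item[(b)] Some computable instance has only solutions $G$ with $\Dim^G(\Omega)\leq\varepsilon_\Psf$.
\item[(c)] $\Psf$ implies $\BW_{\dim}$ if and only if $\varepsilon_\Psf=0$.
\end{itemize}
\end{theorem}

A finite graph $H$ has the \emph{Erd\H{o}s--Hajnal property} if there is $\varepsilon>0$ such that every $N$-vertex graph with no induced copy of $H$ has a clique or independent set of size at least $N^\varepsilon$. Erd\H{o}s and Hajnal~\cite{EH} conjectured that every graph has this property. By Alon, Pach and Solymosi~\cite{APS}, the conjecture reduces to \emph{prime} graphs, those which are not obtained from smaller graphs by substitution.

If $H$ is prime and has at least two vertices, then the $H$-free graphs are closed under substitution. Ramsey's theorem for them is therefore a regular problem $\Psf$, and $\varepsilon_\Psf$ is the best exponent for $H$. Theorem~\ref{thm:dim}(c) gives the following.

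\begin{theorem}
A prime graph $H$ with at least two vertices has the Erd\H{o}s--Hajnal property if and only if Ramsey's theorem for $H$-free graphs does not imply $\BW_{\dim}$.
\end{theorem}

An earlier equivalence between a question of computability and a combinatorial one, concerning variable words, is due to Liu~\cite{Liu2}.

\subsection{How high pigeons jump}

If $K^G(\sigma)\leq K^{\emptyset'}(\sigma)+O(1)$ for all strings $\sigma$, then $G$ is high~\cite{KMS}. By~\cite{MP19}, no instance of the pigeonhole principle forces this inequality on its solutions. Neither does $\RT$, which has $\omega$-models consisting of low$_2$ sets~\cite{CJS}. We determine how close $\RT$ comes. Recall that $\mathsf{D}^n_2$ is the pigeonhole principle for $\Delta^0_n$ sets.

\begin{theorem}\label{thm:K}
Let $g:\omega\to\omega$ be computable and nondecreasing.
\begin{itemize}
\item[(a)] Suppose that $g(n)\geq\log^{(j)}n$ eventually, for some $j$. Then for every $\omega$-model $\Mc$ of $\RT$, or just of $\EM$, and every $Z\in\Mc$, there is $G\in\Mc$ such that for all $\sigma$,
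\[
K^G(\sigma)\leq K^{Z'}(\sigma)+g(|\sigma|)+O(1).
\]
\item[(b)] Otherwise, there is an $\omega$-model of $\WKL+\RT+\{\mathsf{D}^n_2:n\geq 1\}$ containing no such $G$ for $Z=\emptyset$.
\end{itemize}
\end{theorem}

The closest earlier result is due to Harrison-Trainor, Liu and Lutz~\cite{HLL}. They showed that the infinite subsets of a dense set, chosen for one given string, can lower the complexity of that string to about its $\emptyset'$-complexity. They also showed that pigeonhole solutions cannot be forced to lower it further. The idea of coloring successive approximations in order to shorten a list of candidates comes from their work. Theorem~\ref{thm:K} treats all strings at once and identifies the error term.

\subsection{Definitions and notation}

Logarithms are in base $2$, and $\log^{(j)}n$ is read as $0$ where it would be negative or undefined. For sets of integers, $E<F$ means that every element of $E$ is smaller than every element of $F$. A coloring on an infinite set $Y$ is viewed as a coloring on $\omega$ through the increasing enumeration of $Y$. A \emph{Scott set} is an $\omega$-model of $\WKL$. We use the standard facts on prefix-free complexity $K$ and Martin-L\"of randomness from~\cite{DH}.

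The real $\Omega$ is Martin-L\"of random and left-c.e. We fix a computable sequence $(\Omega_y)_{y\in\omega}$ in $2^\omega$ which is strictly increasing in the lexicographic order and converges to $\Omega$.

\section{Main concepts}

Our invariant is the length of the shortest list of guesses that an oracle can enumerate for the values of a function. This section shows that solutions can be made to shorten such lists. Section~\ref{sec:forcing} proves the matching limitation.

\subsection{Traces}

A \emph{bound} is a computable function with positive values. Fix a function $a:\omega\to\omega$, whose values may code strings.

\begin{definition}
A set $Z$ \emph{traces $a$ with bound $b$} if there are uniformly $Z$-c.e.\ sets $T_m$ such that $a(m)\in T_m$ and $|T_m|\leq b(m)$ for all $m$. A \emph{scale} is a pointwise nondecreasing sequence $\Bc=(b_j)_{j\in\omega}$ of bounds. The set $Z$ is \emph{$\Bc$-blind} if it traces $a$ with no bound in $\Bc$.
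\end{definition}

Allowing finitely many exceptional $m$ gives the same notion, since the corresponding $T_m$ can be replaced by $\{a(m)\}$. If $r$ is computable and nondecreasing, with positive values, then $r\circ\Bc$ denotes the scale $(r\circ b_j)_j$.

\begin{lemma}\label{lem:omega}
Let $(\ell_m)$ be computable, let $a(m)=\Omega\uh\ell_m$, and let $b$ be a bound.
\begin{itemize}
\item[(a)] If $\inf_m b(m)2^{-\ell_m}=0$, then $\emptyset$ does not trace $a$ with bound $b$.
\item[(b)] If $G$ is infinite and its width for $(\Omega_y)$ satisfies $w_G(\ell_m)\leq b(m)$ for almost all $m$, then $G$ traces $a$ with bound $b$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose $(T_m)$ is such a trace. Given $s$, find $m$ with $b(m)2^{-\ell_m}\leq 2^{-s}$, and let $U_s$ be the open set generated by the strings of length $\ell_m$ in $T_m$. Then $(U_s)$ is a Martin-L\"of test covering $\Omega$, a contradiction.

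(b) Take $T_m=\{\Omega_y\uh\ell_m:y\in G\}$.
\end{proof}

Given an oracle $Z$, a \emph{$b$-operator} is a $Z$-c.e.\ set $\Gamma$ of triples $(\rho,m,v)$ such that, for all $X$ and $m$, the set
\[
\Gamma(X,m)=\{v:(\exists\rho\prec X)\,(\rho,m,v)\in\Gamma\}
\]
has at most $b(m)$ elements. There are countably many operators. Every trace with bound $b$ which is c.e.\ in $Z\oplus X$ has the form $\Gamma(X,\cdot)$: stop each enumeration after $b(m)$ values.

For a nonempty finite set $F$, we define $\Gamma(F,m)$ using only the strings $\rho\prec F$ of length at most $\max F+1$. This set has at most $b(m)$ elements and can only grow under end-extension of $F$. For infinite $X$, the set $\Gamma(X,m)$ is the union of the sets $\Gamma(F,m)$ over the initial segments $F$ of $X$.

\subsection{Compactness and cohesiveness}

Neither $\WKL$ nor $\COH$ forces any loss in the bound.

\begin{lemma}\label{lem:wkl}
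Every $\Bc$-blind set $Z$ belongs to a countable Scott set of $\Bc$-blind sets.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be a nonempty $\Pi^0_1(Z)$ class, and let $\Gamma$ be a $b$-operator with $b\in\Bc$. By compactness, the sets $T_m=\bigcap_{X\in\mathcal C}\Gamma(X,m)$ are uniformly $Z$-c.e., and $|T_m|\leq b(m)$. Hence $a(m)\notin T_m$ for some $m$. Then $\{X\in\mathcal C:a(m)\notin\Gamma(X,m)\}$ is a nonempty $\Pi^0_1(Z)$ class.

Treating all operators in turn and intersecting the resulting classes gives $X\in\mathcal C$ such that $Z\oplus X$ is $\Bc$-blind. The Scott set is obtained by iterating this step.
\end{proof}

\begin{lemma}\label{lem:coh}
If $Z$ is $\Bc$-blind, then every $Z$-computable sequence of sets has a cohesive set $G$ such that $Z\oplus G$ is $\Bc$-blind.
\end{lemma}

\begin{proof}
Use Mathias conditions $(\sigma,Y)$ with $Y\leq_T Z$. A sufficiently generic set is infinite and cohesive. Fix a $b$-operator $\Gamma$ with $b\in\Bc$. It suffices to show that each $(\sigma,Y)$ has an extension $(\tau,Y')$ such that, for some $m$, no nonempty finite $F\subseteq Y'$ has $a(m)\in\Gamma(\tau\cup F,m)$.

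Suppose not. Given $m$, search successively for nonempty finite sets $F_1<F_2<\cdots$ in $Y$ and distinct values $v_1,v_2,\dots$ with $v_j\in\Gamma(\sigma\cup F_1\cup\dots\cup F_j,m)$. At most $b(m)$ values are found. By assumption, the next search succeeds as long as $a(m)$ has not been found. So $Z$ traces $a$ with bound $b$, a contradiction.
\end{proof}

\subsection{Growth functions}

By heredity and decidability, $r_\Psf$ is computable and nondecreasing, and $r_\Psf(n)\geq n$. We need the following standard estimates.

\begin{lemma}\label{lem:growth}
\leavevmode
\begin{itemize}
\item[(a)] If $\Psf$ is self-similar, then $r_\Psf(nn')\geq r_\Psf(n)r_\Psf(n')$.
\item[(b)] The growth function of $\CAC$ and of $\ADS$ is $n^2$.
\item[(c)] The growth functions of $\RT$, $\EM$ and $\RT(q)$, for non-constant $q$, are less than $4^n$. Each is eventually at least $2^{\gamma n}$ for some $\gamma>0$.
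\item[(d)] The growth function of $\coRT(p)$ is $2^{O((\log n)^2)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Substitute copies of an extremal pattern for $n'$ into an extremal pattern for $n$. By heredity, a finite solution meets at most $n$ intervals, each in at most $n'$ points.

(b) These are the theorems of Dilworth and of Erd\H{o}s and Szekeres.

(c) Homogeneous sets are solutions to all three problems, so the upper bound is the usual one for Ramsey numbers. For the lower bound we use Erd\H{o}s's probabilistic argument. By greedy packing, a large set of size $s$ contains at least $\gamma_0s^2$ subsets of size $|q|$, any two of which share at most one point. It therefore avoids $q$ in a random coloring with probability at most $2^{-\gamma_1s^2}$, where $\gamma_0,\gamma_1>0$ depend only on $q$. If $N<2^{\gamma_1s}$, a union bound gives a pattern of size $N$ in which no $s$ points avoid $q$. This also covers $\RT$ and $\EM$, whose solutions avoid the pattern of a cyclic triangle.

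(d) By R\"odl and Winkler~\cite{RW}, there is a graph $H$ every ordering of which contains $p$ as an induced ordered subgraph. A pattern avoiding $p$ is thus $H$-free. By Erd\H{o}s and Hajnal~\cite{EH}, an $H$-free graph on $N$ vertices has a homogeneous set of size at least $2^{c\sqrt{\log N}}$, where $c>0$ depends only on $H$.
\end{proof}

\subsection{Compression}

Fix a sequence $(X_y)$ in $2^\omega$ and computable \emph{levels} $\ell_0\leq\ell_1\leq\cdots$ tending to infinity. Put $\ell_{-1}=0$. The \emph{branching of $Y$ at level $m$} is the maximum, over strings $\tau$ of length $\ell_{m-1}$, of the number of distinct strings $X_y\uh\ell_m$ with $y\in Y$ that extend $\tau$. The width $w_Y(\ell_m)$ is at most the product of the branchings at levels $0,\dots,m$.

\begin{lemma}\label{lem:compress}
Let $\Qsf$ be self-similar and let $g$ be a bound. Let $(X_y)$ be a $Z$-computable sequence of pairwise distinct reals. Let $Y\leq_T Z$ be infinite, with branching at most $r_\Qsf(g(m))$ at each level $m$. Suppose that $\Qsf$ is unordered or that $(X_y)$ is lexicographically increasing.

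Then there is a $Z$-computable $\Qsf$-instance on $Y$ all of whose solutions have branching at most $g(m)$ at each level $m$. If the sequence is increasing, this instance is stable.
\end{lemma}

\begin{proof}
Find effectively a pattern $c_m\in\Kc$ of size $r_\Qsf(g(m))$ with no finite solution of size $g(m)+1$. For each $\tau$ of length $\ell_{m-1}$, number the strings $X_y\uh\ell_m$ extending $\tau$ in order of first appearance as $y$ runs through $Y$. Let $\lambda_m(y)<r_\Qsf(g(m))$ be the number given to $X_y\uh\ell_m$. For $y<z$ in $Y$, let $m$ be least with $X_y\uh\ell_m\neq X_z\uh\ell_m$, and set
\[
f(y,z)=c_m(\lambda_m(y),\lambda_m(z)).
\]
In the increasing case, $\lambda_m(y)<\lambda_m(z)$, and the indices sharing a given prefix form an interval of $Y$. In the unordered case we use the convention $c(y,x)=c(x,y)^*$, and identify patterns up to renumbering. The coloring $f$ is $Z$-computable.

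Let $F\subseteq Y$ be finite with at least two elements. Split it into classes according to $X_y\uh\ell_m$, at the least level $m$ giving more than one class. The pattern of $F$ is obtained by substituting the patterns of these classes into a subpattern of $c_m$. By induction on $|F|$, it belongs to $\Kc$. So $f$ is an instance.

If a solution had branching greater than $g(m)$ at level $m$, it would contain $g(m)+1$ indices whose reals agree up to $\ell_{m-1}$ and are pairwise distinct up to $\ell_m$. Their labels would form a finite solution of $c_m$, which is impossible.

Finally, an increasing sequence converges to a real different from every $X_y$. So for fixed $y$, the level $m$ and the label $\lambda_m(z)$ in the definition of $f(y,z)$ are eventually constant in $z$.
\end{proof}

\section{Forcing with finite bounds}\label{sec:forcing}

We now show that solutions need not shorten a trace by more than the growth function allows.

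\begin{theorem}\label{thm:preserve}
Let $\Psf$ be tame and let $Z$ be $(r_\Psf\circ\Bc)$-blind. Every $Z$-computable $\Psf$-instance has a solution $G$ such that $Z\oplus G$ is $\Bc$-blind.
\end{theorem}

The conditions are those of Mathias forcing over a Scott set, as in~\cite{CJS,DJ}, and we use largeness with respect to finite partitions, as in~\cite{MP19}. The new step is the density argument. If $a(m)$ cannot be kept out of a trace, we enumerate candidates for it and attach to each candidate a finite block which can put it into the trace. These blocks behave like the vertices of a finite instance. Too many candidates would give a large finite solution, which would overfill the trace.

\subsection{Conditions}

Fix a $Z$-computable instance $f$ with $k$ colors. By Lemma~\ref{lem:wkl}, fix a countable Scott set $\Mc\ni Z$ whose members are $(r_\Psf\circ\Bc)$-blind. Choose an infinite $Y_0\in\Mc$ for which the set of colors $I=f([Y_0]^2)$ is minimal under inclusion.

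Let $J$ be the set of those $i$ such that $\Sc_i$ contains a two-point pattern with color in $I$. If $Y_0$ contains an $i$-set with at least two elements, then $i\in J$. In particular $J\neq\emptyset$, since $r_\Psf(1)$ is finite.

\begin{definition}
A finite set $\sigma$ is \emph{$i$-attached} to a nonempty set $D>\sigma$ if $f(x,\cdot)$ is constant on $D$ for each $x\in\sigma$, and $\sigma\cup\{y\}$ is an $i$-set for $y\in D$.

A \emph{condition} is a tuple $((\sigma_i)_{i\in J},Y)$, where $Y\subseteq Y_0$ is an infinite member of $\Mc$ and each $\sigma_i$ is $i$-attached to $Y$. A condition $((\tau_i),Y')$ \emph{extends} it if $Y'\subseteq Y$ and $\sigma_i\subseteq\tau_i\subseteq\sigma_i\cup Y$ for all $i\in J$.
\end{definition}

The empty set is $i$-attached to every nonempty set, so conditions exist. For a filter, let $G_i$ be the union of its stems $\sigma_i$.

\begin{lemma}\label{lem:extend}
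Let $((\sigma_i),Y)$ be a condition, and let $i\in J$. Suppose a finite set $\rho\subseteq Y$ is $i$-attached to an infinite $Y'\subseteq Y$ in $\Mc$. Then replacing $\sigma_i$ by $\sigma_i\cup\rho$ and $Y$ by $Y'$ gives an extension.
\end{lemma}

\begin{proof}
Let $y\in Y'$. The pattern of $\sigma_i\cup\rho\cup\{y\}$ is obtained from that of $\sigma_i\cup\{y\}$ by substituting the pattern of $\rho\cup\{y\}$ for the last vertex. It is in $\Sc_i$ by tameness. The other requirements are immediate.
\end{proof}

\begin{lemma}\label{lem:infinite}
For a sufficiently generic filter, each $G_i$ with $i\in J$ is a solution to $f$.
\end{lemma}

\begin{proof}
By heredity, all nonempty finite subsets of $G_i$ are $i$-sets. It remains to show that $G_i$ is infinite. Fix a condition with reservoir $Y$, and a color $c\in I$ whose two-point pattern is in $\Sc_i$.

There is $x\in Y$ such that $Y'=\{y\in Y:y>x,\ f(x,y)=c\}$ is infinite. Otherwise a greedy construction would give an infinite subset of $Y$ in $\Mc$ omitting the color $c$, against the choice of $Y_0$. Apply Lemma~\ref{lem:extend} with $\rho=\{x\}$.
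\end{proof}

\subsection{The density lemma}

\begin{lemma}\label{lem:density}
Let $b\in\Bc$, and let $(\Gamma_i)_{i\in J}$ be $b$-operators. Every condition has an extension $((\tau_i),Y')$ for which there are $i\in J$ and $m$ such that
\[
a(m)\notin\Gamma_i(\tau_i\cup F,m)\quad\text{for every $i$-set }F\subseteq Y'.
\]
\end{lemma}

\begin{proof}
Suppose $((\sigma_i),Y)$ has no such extension. We show that $Y\oplus Z$ traces $a$ with bound $r_\Psf\circ b$, which contradicts $Y\oplus Z\in\Mc$.

Fix $m$, and put $n=b(m)$ and $L=r_\Psf(n)+1$. We run at most $L$ rounds. Round $j$, if it terminates, produces a value $v_j$ and a nonempty finite set $D_j\subseteq Y$. Write $E_j=D_1\cup\dots\cup D_{j-1}$. In round $j$ we search for $v_j\notin\{v_1,\dots,v_{j-1}\}$ and $D_j>E_j$ such that:
\begin{itemize}
\item[(1)] for each $x\in E_j$, the function $f(x,\cdot)$ is constant on $D_j$;
\item[(2)] every partition of $D_j$ into $k^L$ possibly empty parts has a rich part.
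\end{itemize}
Here a set $C$ is \emph{rich} if, for each $i\in J$ and each $\rho\subseteq E_j$ which is $i$-attached to $D_j$, there is an $i$-set $F\subseteq C$ with
\[
v_j\in\Gamma_i(\sigma_i\cup\rho\cup F,m).
\]
Taking $\rho=\emptyset$ shows that rich sets are nonempty. Conditions (1) and (2) are $\Sigma^0_1(Y\oplus Z)$. Hence the set $T_m$ of values found is $Y\oplus Z$-c.e., uniformly in $m$.

\smallskip
\emph{Claim 1. If round $j\leq L$ starts and $a(m)\notin\{v_1,\dots,v_{j-1}\}$, then round $j$ terminates.}

Choose an infinite $Y'\subseteq Y$ in $\Mc$, above $E_j$, on which $f(x,\cdot)$ is constant for each $x\in E_j$. We look for $D_j$ inside $Y'$, with $v_j=a(m)$. Then (1) is automatic. Moreover, a set $\rho\subseteq E_j$ is $i$-attached to a nonempty subset of $Y'$ exactly when it is $i$-attached to $Y'$. So richness does not depend on the choice of $D_j$.

Let $Y''\subseteq Y'$ be an infinite member of $\Mc$. For each of the finitely many relevant pairs $(i,\rho)$, Lemma~\ref{lem:extend} gives an extension with $i$th stem $\sigma_i\cup\rho$ and reservoir $Y''$. By our assumption, some $i$-set $F\subseteq Y''$ has $a(m)\in\Gamma_i(\sigma_i\cup\rho\cup F,m)$. The union of these sets $F$ is a finite rich subset of $Y''$.

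The partitions of $Y'$ into $k^L$ parts, none of which has a finite rich subset, form a $\Pi^0_1(Y'\oplus Z)$ class. This class has no member in $\Mc$, because every such partition has an infinite part. As $\Mc$ is a Scott set, the class is empty. By compactness, some finite $D_j\subseteq Y'$ satisfies (2). So the search succeeds, possibly with another value found first.

\smallskip
\emph{Claim 2. Fewer than $L$ rounds terminate.}

Suppose all $L$ terminate. By (1), each $x\in D_j$ has a single color toward each later block $D_l$. Partition $D_j$ according to the list of these colors. There are at most $k^L$ parts, so one of them, $C_j$, is rich for round $j$. Now $f$ is constant on $C_j\times D_l$ whenever $j<l$.

Pick $y_j\in C_j$. The pattern of $\{y_1,\dots,y_L\}$ is in $\Kc$, and $L>r_\Psf(n)$. Hence there are $j_0<\dots<j_n$ and $i$ such that $\{y_{j_0},\dots,y_{j_n}\}$ is an $i$-set. Since $n\geq 1$, we have $i\in J$.

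We choose $i$-sets $F_s\subseteq C_{j_s}$ by induction on $s\leq n$. Put $\rho_s=F_0\cup\dots\cup F_{s-1}$. For $y\in D_{j_s}$, the pattern of $\rho_s\cup\{y\}$ is obtained by substituting those of $F_0,\dots,F_{s-1},\{y\}$ into that of $\{y_{j_0},\dots,y_{j_s}\}$. By tameness and (1), the set $\rho_s$ is $i$-attached to $D_{j_s}$. Richness gives an $i$-set $F_s\subseteq C_{j_s}$ with
\[
v_{j_s}\in\Gamma_i(\sigma_i\cup\rho_s\cup F_s,m).
\]
The sets $\sigma_i\cup\rho_s\cup F_s$ end-extend one another. Therefore $\Gamma_i(\sigma_i\cup F_0\cup\dots\cup F_n,m)$ contains $n+1$ distinct values. This contradicts $b(m)=n$.

\smallskip
By Claim 2, $|T_m|\leq L-1=r_\Psf(b(m))$. By both claims, $a(m)\in T_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:preserve}]
Take a filter generic enough for Lemma~\ref{lem:infinite} and for all instances of Lemma~\ref{lem:density}. Suppose that no $Z\oplus G_i$ with $i\in J$ is $\Bc$-blind. As $J$ is finite and $\Bc$ is a scale, there are $b\in\Bc$ and $b$-operators $\Gamma_i$ with $a(m)\in\Gamma_i(G_i,m)$ for all $i\in J$ and all $m$.

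The filter contains a condition $((\tau_i),Y')$ as in Lemma~\ref{lem:density}, with witnesses $i$ and $m$. Every long enough initial segment of $G_i$ has the form $\tau_i\cup F$ for an $i$-set $F\subseteq Y'$. Thus $a(m)\notin\Gamma_i(G_i,m)$, a contradiction.
\end{proof}

\subsection{Arbitrary instances of the pigeonhole principle}

For the pigeonhole principle, no effectiveness of the instance is needed. The search can guess the instance, and the successive guesses form a coloring of pairs.

\begin{theorem}\label{thm:pigeon}
Let $R(n)=4^n$, and let $Z$ be $(R\circ\Bc)$-blind. For every partition $A^0\cup A^1=\omega$, there is an infinite subset $G$ of one of the parts such that $Z\oplus G$ is $\Bc$-blind.
\end{theorem}

\begin{proof}
Fix a countable Scott set $\Mc\ni Z$ of $(R\circ\Bc)$-blind sets. If some infinite member of $\Mc$ is contained in one part, we are done. Otherwise use conditions $(\sigma_0,\sigma_1,Y)$, where $\sigma_i\subseteq A^i$ is finite and $Y\in\Mc$ is infinite and lies above both stems. Extension is defined as before. Every reservoir meets both parts, so both generic sets are infinite.

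It suffices to prove Lemma~\ref{lem:density} for this forcing, with every nonempty finite set counting as an $i$-set. Suppose it fails below $(\sigma_0,\sigma_1,Y)$. Given $m$, put $n=b(m)$ and $L=4^n$. In round $j$, search for a new value $v_j$, a finite set $D_j\subseteq Y$ above $E_j$, and a guess $\beta_j:E_j\to 2$, such that every partition of $D_j$ into $2^L$ parts has a rich part. Now $C$ is rich if, for each $i<2$ and each $\rho\subseteq\beta_j^{-1}(i)$, some nonempty $F\subseteq C$ has $v_j\in\Gamma_i(\sigma_i\cup\rho\cup F,m)$.

For Claim 1, take $v_j=a(m)$ and the correct guess, namely $\beta_j^{-1}(i)=E_j\cap A^i$. Each relevant $\rho$ then gives a legitimate stem $\sigma_i\cup\rho$. The same compactness argument, applied to $Y'=\{y\in Y:y>E_j\}$, provides $D_j$.

For Claim 2, suppose that $L$ rounds terminate. Choose a rich $C_j\subseteq D_j$ on which each $\beta_l$ with $l>j$ is constant, with value $c(j,l)$. By the finite Ramsey theorem, there are $j_0<\dots<j_n$ homogeneous for $c$, say in color $i$. For each $s\leq n$, the set $C_{j_0}\cup\dots\cup C_{j_{s-1}}$ is contained in $\beta_{j_s}^{-1}(i)$. So we can choose $F_s\subseteq C_{j_s}$ successively as before, and $\Gamma_i$ receives $n+1$ values, a contradiction.

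Thus $Y\oplus Z$ traces $a$ with bound $R\circ b$, which is impossible.
\end{proof}

\subsection{Iteration}

These preservation theorems are iterated in the usual way (see~\cite{Pat}).

\begin{theorem}\label{thm:model}
Let $r$ be computable and nondecreasing with $r(n)\geq n$, and let $b$ be a bound tending to infinity. Suppose that $\emptyset$ traces $a$ with none of the bounds $r^{(j)}\circ b$. Let $\Tc$ be a set of tame problems, each of whose growth functions is eventually bounded by an iterate of $r$.

Then there is an $\omega$-model of $\WKL+\COH+\Tc$ in which no set traces $a$ with bound $b$. If $4^n$ is eventually bounded by an iterate of $r$, the model can also be made to satisfy every $\mathsf{D}^n_2$.
\end{theorem}

\begin{proof}
Let $\Bc=(r^{(j)}\circ b)_j$. For $\Psf\in\Tc$, each bound in $r_\Psf\circ\Bc$ is eventually below a bound in $\Bc$. So every $\Bc$-blind set is $(r_\Psf\circ\Bc)$-blind. Under the additional hypothesis, the same holds with $4^n$ in place of $r_\Psf$.

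The set $\Tc$ is countable, since problems are given by decidable classes. Starting from $Z_0=\emptyset$, build a chain $Z_0\leq_T Z_1\leq_T\cdots$ of $\Bc$-blind sets which eventually solves every relevant instance arising from any $Z_s$. The steps are given by Lemmas~\ref{lem:wkl} and~\ref{lem:coh} and Theorems~\ref{thm:preserve} and~\ref{thm:pigeon}. The ideal generated by the chain is the required model.
\end{proof}

\section{Applications}

We now combine compression with preservation to prove the theorems of the introduction.

\subsection{Implications bound Ramsey numbers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $r_\Qsf$ is bounded by no iterate of $r$. Choose recursively integers $g(m)\geq 2$ such that, writing $b(m)=g(0)\cdots g(m)$,
\[
r_\Qsf(g(m))\geq 2^{m+1}\,r^{(m)}(b(m)).
\]
This is possible because $r(n)\geq 2n$: as a function of $g(m)$, the right side is bounded by all sufficiently high iterates of $r$. Choosing the least suitable value each time makes $g$ computable.

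Let $d_m=\lfloor\log r_\Qsf(g(m))\rfloor$, let $\ell_m=d_0+\dots+d_m$, and let $a(m)=\Omega\uh\ell_m$. For $m\geq j$ we have
\[
r^{(j)}(b(m))\,2^{-\ell_m}\leq r^{(m)}(b(m))\,2^{-d_m}\leq 2^{-m}.
\]
By Lemma~\ref{lem:omega}(a) and Theorem~\ref{thm:model}, there is an $\omega$-model of $\WKL+\COH+\Tc$ in which no set traces $a$ with bound $b$.

For the sequence $(\Omega_y)$, the branching of $\omega$ at level $m$ is at most $2^{d_m}\leq r_\Qsf(g(m))$. Lemma~\ref{lem:compress} gives a computable stable $\Qsf$-instance whose solutions $G$ all satisfy $w_G(\ell_m)\leq b(m)$. By Lemma~\ref{lem:omega}(b), the model contains no solution to this instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
The problems $\CAC$ and $\coRT(p)$ are tame, and $\RT(q)$ is self-similar. Let $r(n)=2^{\lceil\log 2n\rceil^2}$. By Lemma~\ref{lem:growth}, the growth functions of $\CAC$ and of each $\coRT(p)$ are eventually bounded by $r^{(2)}$. Every iterate of $r$ is $2^{(\log n)^{O(1)}}$, while $\RT(q)$ has exponential growth. The proof of Theorem~\ref{thm:main} gives the model and the computable stable instance. For the last assertion, let $q$ be the pattern of a cyclic triangle.
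\end{proof}

\subsection{The threshold for thin subsequences}

\begin{proof}[Proof of Theorem~\ref{thm:bw}]
Write $r=r_\Psf$. By Lemma~\ref{lem:growth}(a), we have $r(1)=1$, so $r(n_0)>n_0$ for some $n_0\geq 2$. The same lemma gives
\[
r(n)\geq r(n_0)^{\lfloor\log_{n_0}n\rfloor}.
\]
Hence $r(n)\geq n^{1+\delta}$ eventually, for some $\delta>0$. In particular $r(n)/n\to\infty$, and some iterate of $r$ eventually exceeds $n^8$.

Clearly (a) implies (b). Suppose (c) fails. For each $j$, there are infinitely many $n$ with $r^{(j+1)}(h(n))<2^n$. Since $h(n)\to\infty$ and $r(t)/t\to\infty$, it follows that $\inf_n r^{(j)}(h(n))2^{-n}=0$. Apply Lemma~\ref{lem:omega} and Theorem~\ref{thm:model} with $a(n)=\Omega\uh n$ and $b=h$. We obtain a model of $\WKL+\COH+\Psf$ in which $\BW_h$ fails for $(\Omega_y)$. So (b) implies (c).

Now assume (c). Put $t_m=2^{2^m}$. Let $\ell_m$ be the largest $n$ with $h(n)<t_{m+1}$, or $0$ if there is none. Let $g(m)=2^{2^{m-2}}$ for $m\geq 2$, and let $g(0)=g(1)=1$. Then $g(m)^8=t_{m+1}$ for $m\geq 2$. By (c) and the first paragraph, there are $j'$ and $m_0$ such that
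\[
2^{\ell_m}\leq r^{(j')}(g(m))\quad\text{for all }m>m_0.
\]

Let $(X_y)$ be a sequence in an $\omega$-model $\Mc$ of $\Psf$. Put $X^*_y=(X_y\uh(\ell_y+y))\,1\,0^\omega$. These reals are pairwise distinct, and $X_y^*\uh\ell_m=X_y\uh\ell_m$ whenever $y\geq m$. Choose an infinite $Y\in\Mc$ on which $X_y^*\uh\ell_{m_0}$ is constant. For $(X_y^*)$, the branching of $Y$ is at most $r^{(j')}(g(m))$ at every level $m$.

Applying Lemma~\ref{lem:compress} and $\Psf$ successively $j'$ times gives an infinite $G\in\Mc$ with branching at most $g(m)$ at every level. For the original sequence and $m\geq 1$, we get
\[
w_G(\ell_m)\leq g(0)\cdots g(m)+m\leq 2^{2^{m-1}}+m\leq t_m.
\]
If $\ell_{m-1}<n\leq\ell_m$, then $w_G(n)\leq t_m\leq h(n)$. This proves (a).

The assertions about $\CAC$, $\RT$ and $\EM$ follow from Lemma~\ref{lem:growth}(b) and (c).
\end{proof}

\subsection{Erd\H{o}s--Hajnal exponents}

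\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Write $r=r_\Psf$ and $\varepsilon=\varepsilon_\Psf$. Suppose $W$ uniformly enumerates, for each $n$, a set of $w(n)$ strings of length $n$ containing $\Omega\uh n$. Describing $n$ and a position in the enumeration gives
\begin{equation}\label{eq:dim}
K^W(\Omega\uh n)\leq\log w(n)+O(\log n).
\end{equation}
Conversely, if $\Dim^W(\Omega)<s$ with $s$ rational, then $W$ traces $n\mapsto\Omega\uh n$ with bound $2^{\lfloor sn\rfloor}$, by enumerating the strings with short descriptions.

(a) Let $d=\Dim^Z(\Omega)$. We may assume $\varepsilon d>0$. Choose positive rationals $s_j<\varepsilon d$ increasing to $\varepsilon d$, and let $b_j(n)=2^{\lfloor s_jn\rfloor}$. By the definition of $\varepsilon$, we have $r(b_j(n))\leq 2^{s_jn/\varepsilon}$. Since $s_j/\varepsilon<d$, inequality~\eqref{eq:dim} shows that $Z$ traces $n\mapsto\Omega\uh n$ with no bound $r\circ b_j$. Theorem~\ref{thm:preserve} gives a solution $G$ with $\Dim^{Z\oplus G}(\Omega)\geq s_j$ for every $j$.

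(b) Let $g(m)$ be least with $r(g(m))\geq 2^{m+1}$. For fixed $n\geq 2$, Lemma~\ref{lem:growth}(a) gives $g(m)\leq n^{\lceil(m+1)/\log r(n)\rceil}$. Hence
\[
\limsup_m\frac{\log g(m)}{m+1}\leq\varepsilon.
\]
Use the levels $\ell_m=1+2+\dots+(m+1)$. Every set has branching at most $2^{m+1}$ at level $m$. So Lemma~\ref{lem:compress} applies to any sequence of pairwise distinct reals, and gives an instance whose solutions $G$ satisfy $w_G(\ell_m)\leq g(0)\cdots g(m)$. Since $\ell_{m+1}/\ell_m\to 1$, these solutions satisfy
\begin{equation}\label{eq:box}
\limsup_n\frac{\log w_G(n)}{n}\leq\varepsilon.
\end{equation}
Apply this to $(\Omega_y)$ and use~\eqref{eq:dim}.

(c) Suppose $\varepsilon=0$. Given $(X_y)$, apply~\eqref{eq:box} to the pairwise distinct reals $(X_y\uh y)\,1\,0^\omega$. Returning to $(X_y)$ adds at most $n$ to $w_G(n)$. So $\Psf$ implies $\BW_{\dim}$.

Suppose $\varepsilon>0$. We have $\Dim^\emptyset(\Omega)=1$. Iterating (a) gives an $\omega$-model of $\Psf$ all of whose members $W$ satisfy $\Dim^W(\Omega)>0$. By~\eqref{eq:dim}, this model contains no solution to $\BW_{\dim}$ for $(\Omega_y)$.
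\end{proof}

\subsection{Compressing as well as the jump}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
(a) Fix $c$ such that $K^W(\sigma)\leq 2|\sigma|+c$ for all $W$ and $\sigma$. Let $Z'_y$ be the stage $y$ of a $Z$-computable enumeration of $Z'$. Let $k_y(\sigma)$ be the length of the shortest program of length at most $2|\sigma|+c$ that outputs $\sigma$ within $y$ steps on the universal prefix-free machine with oracle $Z'_y$. If there is none, put $k_y(\sigma)=\infty$. Then $\sum_\sigma 2^{-k_y(\sigma)}\leq 1$ for every $y$. For each $\sigma$, we have $k_y(\sigma)\leq K^{Z'}(\sigma)$ for almost all $y$.

Code $k_y$ as a real $X_y$, in a fixed computable format in which the values for $|\sigma|\leq n$ occupy the first $u(n)=2^{O(n)}$ bits. Let $h(n)=\max(1,\lfloor\log^{(j+3)}n\rfloor)$. By Theorem~\ref{thm:bw}, there are an infinite $Y\in\Mc$ and a constant $C$ with $w_Y(n)\leq Ch(n)$ for all $n$. Put $G=Y\oplus Z$.

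Let $e_0=1$ and $e_{m+1}=2^{e_m}$. Let $T_m$ be the set of restrictions of the functions $k_y$, for $y\in Y$, to the strings of length at most $e_m$. These sets are uniformly $G$-c.e., and $|T_m|\leq Ch(u(e_m))$. Define
\[
\mu(\sigma)=\sum_{m:\,|\sigma|\leq e_m}\frac{2^{-m-1}}{Ch(u(e_m))}\sum_{\kappa\in T_m}2^{-\kappa(\sigma)}.
\]
Then $\mu$ is left-c.e.\ in $G$, and $\sum_\sigma\mu(\sigma)\leq 1$.

Given $\sigma$, take the least $m$ with $|\sigma|\leq e_m$. As $Y$ is infinite, some $\kappa\in T_m$ has $\kappa(\sigma)\leq K^{Z'}(\sigma)$. The coding theorem gives
\[
K^G(\sigma)\leq K^{Z'}(\sigma)+m+\log h(u(e_m))+O(1).
\]
Here $e_m\leq 2^{|\sigma|}$, and $m$ grows more slowly than every iterated logarithm of $|\sigma|$. So the error is at most $\log^{(j)}|\sigma|+O(1)$, and hence at most $g(|\sigma|)+O(1)$.

(b) Let $R(n)=4^n$. For every $j$, there are infinitely many $n$ with $g(n)<\log^{(j)}n$. So for each $m$ we can effectively find $\ell_m$ such that
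\[
R^{(m)}\bigl(2^{g(\ell_m)+2m}\bigr)\leq 2^{\ell_m-m}.
\]
Put $a(m)=\Omega\uh\ell_m$ and $b(m)=2^{g(\ell_m)+2m}$. By Lemma~\ref{lem:omega}(a) and Theorem~\ref{thm:model}, there is an $\omega$-model of $\WKL$, $\RT$ and all $\mathsf{D}^n_2$ in which no set traces $a$ with bound $b$.

Since $\Omega\leq_T\emptyset'$, we have $K^{\emptyset'}(a(m))\leq m+O(1)$. A set $G$ satisfying the inequality of (a) for $Z=\emptyset$ would have $K^G(a(m))<g(\ell_m)+2m$ for almost all $m$. By enumerating the strings with such descriptions, $G$ would trace $a$ with bound $b$. So no such $G$ belongs to the model.
\end{proof}

\end{document}
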